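\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
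\newcommand{\sV}{\mathsf{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\tch}{\widetilde{\mathsf{ch}}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\QMod}{\mathsf{QMod}}
\newcommand{\MQJac}{\mathsf{MQJac}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\baselineskip=14.5pt
\title[Anomaly equations for stable pairs]{Holomorphic anomaly equations for stable pairs on elliptic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck and Schimpf conjectured two holomorphic anomaly equations for the Pandharipande-Thomas invariants of an elliptic threefold $X$ with $c_3(T_X\otimes\omega_X)=0$. We prove both equations, in every curve class and for all descendents, for the product of a rational surface with an elliptic curve and for the product of a rational elliptic surface with any curve. The conjecture assumes that the series are quasi-Jacobi forms. We do not need this assumption: we show that their expansions at $p=1$ have the predicted modular behavior, which suffices to define both anomalies.

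For every $X$ with $c_3(T_X\otimes\omega_X)=0$ we prove that the GW/PT descendent transformation conjugates the Gromov-Witten anomaly operator to the operators of Oberdieck and Schimpf. Hence their conjecture follows in full generality from the GW/PT correspondence and the Oberdieck-Pixton conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Stable pairs on elliptic threefolds}
Let $X$ be a smooth complex projective threefold which is a Weierstra{\ss} model $\pi:X\to B$ over a smooth surface. Let $\iota:B\to X$ be the section and $N$ its normal bundle. We omit pullbacks by $\pi$ and write
\[
c_i=c_i(T_X),\qquad \ell=c_1(N),\qquad W=[\iota(B)]-\tfrac12\ell,\qquad \Lambda=\pi^*\pi_* .
\]
Throughout the paper we assume $c_3(T_X\otimes\omega_X)=0$. By \cite[Sec.~2.2]{OS} this is equivalent to each of
\begin{equation}\label{c3}
c_3=c_1c_2,\qquad\qquad \ell^2=0 .
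\end{equation}
The operator $[W\cup,\Lambda]$ on $H^*(X)$ is semisimple with eigenvalues in $\{-1,0,1\}$. Insertions $\gamma$ are taken to be eigenvectors, with eigenvalue $\wt(\gamma)$.

Let $P_{n,\widetilde\beta}(X)$ be the moduli space of stable pairs \cite{PT} and $\mathbb F$ its universal sheaf. The descendent $\ch_k(\gamma)$ is the integral of $\gamma\cdot\ch_k(\mathbb F-\mathcal O)$ along $X$. We use the modified classes
\[
\tch_k(\gamma)=\ch_k(\gamma)+\tfrac1{24}\ch_{k-2}(\gamma c_2).
\]
Here $\tch_0(\gamma)=-\int_X\gamma$ and $\tch_1(\gamma)=0$. Let $\BD$ be the free supercommutative $\BC$-algebra on symbols $\tch_k(\gamma)$, $k\geq2$, which are linear in $\gamma$. For $D\in\BD$ and $\beta\in H_2(B,\BZ)$ set $d_\beta=c_1\cdot\iota_*\beta$ and
\[
\langle D\rangle_\beta=\sum_{\pi_*\widetilde\beta=\beta}\ \sum_{m\in\frac12\BZ}i^{2m}p^mq^{W\cdot\widetilde\beta}\int_{[P_{m+d_\beta/2,\widetilde\beta}(X)]^\vir}D,
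\qquad
Z_\beta(D)=\frac{\langle D\rangle_\beta}{\langle1\rangle_0}.
\]

\subsection{The anomaly conjecture}
Let $G_k=-\frac{B_k}{2k}+\sum_{n\geq1}\sum_{d|n}d^{k-1}q^n$ for even $k$, let $\Delta=q\prod_{n \geq 1}(1-q^n)^{24}$, and let
\[
\Theta(p,q)=(p^{1/2}-p^{-1/2})\prod_{n\geq1}\frac{(1-pq^n)(1-p^{-1}q^n)}{(1-q^n)^2}.
\]
With $D_p=p\frac d{dp}$ put $\A=D_p\log\Theta$, $\wp=-D_p\A-2G_2$ and $\wp'=D_p\wp$. The ring
\[
\MQJac=\BC\big[\A,\,G_2,\,\wp,\,\wp',\,G_4,\,\Delta^{-1/2},\,\Theta(p^r,q)^{\pm1}\ (r\geq1)\big]
\]
of meromorphic quasi-Jacobi forms is graded by weight and index. It has derivations $\frac d{d\A}$ and $\frac d{dG_2}$, each of which kills the other generators.

Extending the Huang-Katz-Klemm conjecture \cite{HKK}, Oberdieck and Schimpf \cite{OS} predict for $D=\prod_i\tch_{k_i}(\gamma_i)$ that $Z_\beta(D)$ is an element of $\MQJac$, with specified denominators, of
\begin{equation}\label{weight index}
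\text{weight}\quad -d_\beta+\sum_i\big(k_i-1+\wt(\gamma_i)\big),\qquad\qquad\text{index}\quad m_\beta=\tfrac12\beta\cdot(\beta+\ell).
\end{equation}
Their main conjecture describes its dependence on $\A$ and $G_2$ through two operators on $\BD$.

Let $D_i$ and $D_{ij}$ be $D$ with the indicated factors removed, and let $\wt_i=\wt(\gamma_i)$. Let $\Delta_{B,1}\otimes\Delta_{B,2}$ be the K\"unneth decomposition of the diagonal $\Delta_B$, with summation understood. Let $\CE\in H^*(X^3)$ be the correspondence
\[
\CE=\Delta_{X,12}\Delta_{B,13}+\Delta_{X,13}\Delta_{B,12}+\Delta_{X,23}\Delta_{B,12}-\Delta_{B,123}(W_1+W_2+W_3).
\]
The operators are\footnote{Signs caused by odd classes are treated in Section~\ref{subsec:signs}.}
\[
\sH_{\A}D=\sum_i\Big(\tch_{k_i-1}(\gamma_i\Delta_{B,1})\,\tch_2(\Delta_{B,2})+\tch_{k_i+1}(\Lambda\gamma_i)\Big)D_i
\]
and
\begin{small}
\begin{equation}\label{HG}
\begin{aligned}
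\sH_{G_2}D=&-2\sum_{i<j}\tch_{k_i-1}(\gamma_i\Delta_{B,1})\,\tch_{k_j-1}(\gamma_j\Delta_{B,2})D_{ij}-\sum_i\tch_{k_i-2}(\gamma_ic_2(B))D_i\\
&+\sum_i\sum_{m_1+m_2=k_i}(-1)^{(1+\wt^L)(1+\wt^R)}\frac{(m_1-1+\wt^L)!\,(m_2-1+\wt^R)!}{(k_i-2+\wt_i)!}\,\tch_{m_1}\tch_{m_2}\big(\CE(K_X\gamma_i)\big)D_i\\
&-2\sum_{i<j}(-1)^{(1+\wt_i)(1+\wt_j)}\frac{(k_i+k_j-4+\wt_i+\wt_j)!}{(k_i-2+\wt_i)!\,(k_j-2+\wt_j)!}\,\tch_{k_i+k_j-2}\big(\CE(\gamma_i\boxtimes\gamma_j)\big)D_{ij}.
\end{aligned}
\end{equation}
\end{small}%
The numbers $\wt^L,\wt^R$ are the weights of the two K\"unneth factors of $\CE(K_X\gamma_i)$. Terms containing the factorial of a negative number are omitted.

\begin{conj}[{Oberdieck-Schimpf, \cite[Sec.~1.3]{OS}}]\label{conj}
Assume that the series $Z_\beta(D)$ are quasi-Jacobi forms as predicted above. Then
\begin{equation}\label{HAE}
\frac d{d\A}Z_\beta(D)=Z_\beta(\sH_\A D),\qquad\qquad\frac d{dG_2}Z_\beta(D)=Z_\beta(\sH_{G_2}D).
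\end{equation}
\end{conj}

In \cite{OS} the equations are proved for $\BC^2\times E$ with the anti-diagonal torus action, and checked for a list of series on $\p^2\times E$ in degrees $1$ and $2$.

\subsection{Main results}
We first give \eqref{HAE} a meaning which does not depend on the assumption in Conjecture~\ref{conj}. Let $\QMod=\BC[G_2,G_4,G_6,\Delta^{-1/2}]$. A Laurent series $f=\sum_jf_j(q)z^j$ has \emph{weight $k$} if every $f_j$ lies in $\QMod$ and has weight $k+j$. In this case we put
\[
\partial_{G_2}f=\sum_j\frac{df_j}{dG_2}\,z^j .
\]
Elements of $\CK=\BC(p^{1/2})((q^{1/2}))$ are expanded in $z$ by setting $p^{1/2}=e^{z/2}$.

\begin{defn}\label{defn:formal}
A series $f\in\CK$ is a \emph{formal quasi-Jacobi form} of weight $k$ and index $m$ if its expansion in $z$ has weight $k$ and
\begin{equation}\label{formal}
\partial_{G_2}f=f_0-2zf_1-2mz^2f\qquad\text{for some } f_0,f_1\in\CK .
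\end{equation}
We then write $\frac{df}{dG_2}=f_0$ and $\frac{df}{d\A}=f_1$.
\end{defn}

The series $f_0,f_1$ are unique, and for $f\in\MQJac$ they are the usual derivatives (Lemma~\ref{lemma:formal}).

\begin{thm}\label{thm:products}
Let $\pi:X\to B$ be one of the following:
\begin{enumerate}
\item[(a)] $S\times E\to S$, where $S$ is a rational surface and $E$ an elliptic curve,
\item[(b)] $R\times C\to\p^1\times C$, where $R\to\p^1$ is a smooth rational Weierstra{\ss} surface and $C$ is a curve of any genus.
\end{enumerate}
Then for every class $\beta$ and every monomial $D$, the series $Z_\beta(D)$ is a formal quasi-Jacobi form of weight and index \eqref{weight index}, and both equations \eqref{HAE} hold. In particular, Conjecture~\ref{conj} holds for $X$.
\end{thm}

\begin{example}
Let $X=\p^2\times E$, let $H$ be the line class and $\pt$ the point class of $E$. In degree $d \geq 1$ take $D=\ch_2(H^2\pt)\ch_2(H^2)^{3d-2}$. Then $\sH_{G_2}D=0$. The insertions of $\sH_\A D$ are pulled back from $\p^2$, so its series vanishes because of the translation action \cite{Ob1}. Hence $Z_d(D)/\Theta^{3d-2}$ has weight $0$, index $\binom{d-1}2$ and no anomalies, for all $d$. This agrees with the values $i\Theta$ and $\Theta^4$ of $Z_1(D)$ and $Z_2(D)$ in \cite[Sec.~4.2]{OS}.
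\end{example}

Our second result concerns all elliptic threefolds satisfying \eqref{c3}. Let $\BD_\GW$ be the free supercommutative algebra on the Gromov-Witten descendents $\tau_k(\gamma)$, $k\geq0$. Let $\langle-\rangle^\bullet$ denote the invariants with possibly disconnected domain in which each contracted connected component carries a marking. For $T\in\BD_\GW$ define
\[
\langle T\rangle^\GW_\beta=(iz)^{d_\beta}\sum_{\pi_*\widetilde\beta=\beta}\sum_{g\in\BZ}(-z^2)^{g-1}q^{W\cdot\widetilde\beta}\langle T\rangle^\bullet_{g,\widetilde\beta},
\qquad Z^\GW_\beta(T)=\frac{\langle T\rangle^\GW_\beta}{\langle1\rangle^\GW_0}.
\]
On a monomial $T=\prod_i\tau_{k_i}(\gamma_i)$ let
\[
\sH_\GW T=-z^2\,\tau_0(\Delta_{B,1})\tau_0(\Delta_{B,2})\,T-2\sum_i\tau_{k_i+1}(\Lambda\gamma_i)\,T_i .
\]
We say that $X$ satisfies the \emph{Gromov-Witten anomaly equation} if every $Z_\beta^\GW(T)$ has weight $-d_\beta+\sum_i(1+\wt(\gamma_i))$ and
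\begin{equation}\label{GWHAE}
\partial_{G_2}Z^\GW_\beta(T)=Z^\GW_\beta(\sH_\GW T).
\end{equation}
This is a numerical consequence of the conjecture of Oberdieck and Pixton \cite{OP1,OP2} on elliptic fibrations, see Proposition~\ref{prop:OP}.

\begin{thm}\label{thm:equivalence}
Suppose that the GW/PT descendent correspondence of \cite{PP1} holds for $X$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ satisfies the Gromov-Witten anomaly equation.
\item[(ii)] All $Z_\beta(D)$ are formal quasi-Jacobi forms of weight and index \eqref{weight index} and satisfy \eqref{HAE}.
\end{enumerate}
In particular, Conjecture~\ref{conj} follows from the conjectures of \cite{PP1} and \cite{OP2}.
\end{thm}

Two things are not proved here. We do not show that the series $Z_\beta(D)$ lie in $\MQJac$, so their convergence and their poles away from $z=0$ are not addressed. For threefolds other than those of Theorem~\ref{thm:products}, the equations \eqref{HAE} remain conditional on the two conjectures just named.

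\subsection{The operator identity}
Both theorems come from the following statement, which needs no hypothesis beyond \eqref{c3}. In Section~\ref{sec:correspondence} we write the passage from Gromov-Witten to stable pairs descendents as an explicit isomorphism of $\BC[z^{\pm1}]$-modules
\[
\Phi:\BD_\GW[z^{\pm1}]\longrightarrow\BD[z^{\pm1}].
\]
\begin{thm}\label{thm:operator}
Let $\sL=\sH_{G_2}-2z\,\sH_\A-z^2\,\tch_2(\Delta_{B,1})\tch_2(\Delta_{B,2})$. Then $\sL\circ\Phi=\Phi\circ\sH_\GW$.
\end{thm}

The proof uses a free field $\phi(w)$ with values in $H^*(X)$. Gromov-Witten descendents act on $\BD$ through the vertex operator $\no{e^{x\phi'(w)}}$. The factorials, the signs and the correspondence $\CE$ in \eqref{HG} are produced by the cubic functional
\[
\int_X\Res\ (\phi')^2\Lambda\phi .
\]
The theorem then reduces to an integration by parts in $w$, together with the fact that $\Lambda$ is a differential operator of order two on the ring $H^*(X)$.

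\subsection{Comparison with earlier work}
The plan of deducing \eqref{HAE} from Gromov-Witten theory by comparing powers of $z$ is due to Oberdieck and Schimpf. They found \eqref{HG} in this way, using the formulas of \cite{MOOP} for essential descendents on toric threefolds, and they point out that this is not a proof. Those formulas exclude the descendents of $1$. These cannot be avoided in general, since $\Lambda W=1$, and any number of them can collide at a point of $X$. Theorem~\ref{thm:operator} handles all such collisions at once. Its model is the intertwining of Virasoro operators in \cite{MOOP}.

Oblomkov, Okounkov and Pandharipande \cite{OOP} computed the GW/PT transformation modulo $c_3-c_1c_2$ from the anti-diagonal theory of $\BC^2\times\p^1$ and the operator formalism of \cite{OkP1,OkP2}. Section~\ref{sec:correspondence} follows their method in the inverse direction, where the Lambert curve of \cite{OOP} does not appear. The Pochhammer denominators in our formula go back to \cite{Get,OkP1}.

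Other results on the modularity of stable pairs include the elliptic transformation law for reduced classes on Calabi-Yau threefolds \cite{OSh}, and the quasi-Jacobi formulas of \cite{OP3} for an elliptic surface times a curve, in classes whose projection to the surface is a multiple of the fiber.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} treats the cohomology ring of $X$ and the Gromov-Witten anomaly equation. Section~\ref{sec:correspondence} constructs $\Phi$. Theorems~\ref{thm:operator} and~\ref{thm:equivalence} are proved in Section~\ref{sec:HAE}, and Theorem~\ref{thm:products} in Section~\ref{sec:products}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Signs}\label{subsec:signs}
We adjoin odd scalars to $\BC$ and multiply each odd insertion by a new one. All insertions may therefore be assumed even. Removing the scalars gives back the permutation signs of \cite{OS}. Tensor products follow the Koszul rule.

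\subsection{Elliptic threefolds}
The eigenspaces of weight $-1,0,1$ in $H=H^*(X)$ are
\[
H_-=\pi^*H^*(B),\qquad H_\perp=\ker\pi_*\cap\ker\iota^*,\qquad H_+=W\cdot H_- ,
\]
see \cite[Sec.~2]{OP2}. The operator $\Lambda$ is self-adjoint and $H_-$-linear. It kills $H_-\oplus H_\perp$ and sends $W$ to $1$. By \cite[Sec.~2.2]{OS} we have $c_1\in H_-$ and $\pi_*c_2=-12\ell$.

\begin{lemma}\label{lemma:ring}
\begin{enumerate}
\item[(a)] The grading of $H$ by $1+\wt$ is multiplicative.
\item[(b)] For every even $f\in H$, with coefficients in any supercommutative algebra,
\begin{equation}\label{second order}
\Lambda(e^{xf})=e^{xf}\Big(x\Lambda f+\frac{x^2}2\big(\Lambda(f^2)-2f\Lambda f\big)\Big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $W^2=\ell^2/4=0$. We claim that every even $\alpha\in H_\perp$ satisfies
\begin{equation}\label{perp}
W\alpha=0,\qquad\alpha^2=\Lambda(\alpha^2)W,\qquad\alpha\,\Lambda(\alpha^2)=0 .
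\end{equation}

Let $X^\circ\to B^\circ$ be the union of the smooth fibers. Over the normalization of a component of the discriminant the fibers have the form $\mathsf y^2=(\mathsf x-\mathsf e)^2(\mathsf x+2\mathsf e)$. They are simultaneously normalized by a $\p^1$-bundle with coordinate $\mathsf y/(\mathsf x-\mathsf e)$. The pullback of $\alpha$ to this bundle vanishes, because both its fiber integral and its restriction to the zero section vanish. These bundles surject onto $X\setminus X^\circ$. By \cite[Prop.~8.2.7]{Del}, $\alpha$ restricts to zero on $X\setminus X^\circ$. Hence $\alpha$ comes from $H_c^*(X^\circ)$.

Let $y_1,y_2$ be local flat coordinates on the fibers of the torus bundle $X^\circ\to B^\circ$. The group $H_c^*(X^\circ)$ is computed by forms whose coefficients do not depend on the $y_i$, and is graded by the number of factors $dy_i$. The form $dy_1dy_2$ represents the zero section. It also represents $W$, since the discriminant trivializes $N^{-12}$ on $B^\circ$. Extension by zero therefore maps the three graded pieces to $H_-$, $H_\perp$ and $H_+$. So $\alpha$ is represented by a compactly supported form $a_1dy_1+a_2dy_2$ with $a_1,a_2$ odd. For such a form \eqref{perp} holds pointwise, because $\alpha^2=-2a_1a_2\,dy_1dy_2$ and $a_i^2=0$.

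Part (a) follows by polarization. For (b) absorb $x$ into $f$ and write $f=f_0+\alpha+hW$ with $f_0,h\in H_-$. With $n=\Lambda(\alpha^2)$ we have
\[
e^f=e^{f_0}\big(1+\alpha+(h+\tfrac n2)W\big),\qquad
\Lambda f+\tfrac12\Lambda(f^2)-f\Lambda f=h+\tfrac n2-h\alpha-h^2W .
\]
The product is $e^{f_0}(h+\frac n2+\frac12n\alpha+\frac14n^2W)$. By \eqref{perp}, $n\alpha=0$ and $n^2W=n\alpha^2=0$. What remains is $\Lambda(e^f)$.
\end{proof}

\begin{lemma}\label{lemma:fiber}
All genus $0$ descendent invariants of $X$ in positive multiples of the fiber class $F$ vanish.
\end{lemma}
\begin{proof}
The threefold $X$ is cut out of a $\p^2$-bundle over $B$ by a section of a line bundle of fiber degree $3$. Both bundles are associated to the $\BC^*$-torsor of $N$. By \cite{KKP}, the degree of $[\Mbar_{0,0}(X,dF)]^\vir$ is the Euler number of an associated vector bundle on an associated $\Mbar_{0,0}(\p^2,3d)$-bundle. It is thus a multiple of $\int_B\ell^2=0$.

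The virtual classes with markings are pulled back from this zero-cycle. Classes outside $H^0\oplus H^2$ vanish on a curve of genus $0$, and so contribute nothing. The remaining insertions are removed by the string, dilaton and divisor equations.
\end{proof}

\subsection{Formal quasi-Jacobi forms}
\begin{lemma}\label{lemma:formal}
The series $f_0,f_1$ in \eqref{formal} are unique. An element of $\MQJac$ of weight $k$ and index $m$ is a formal quasi-Jacobi form with the same weight, index and derivatives.
\end{lemma}
\begin{proof}
Since $z$ is transcendental over $\BC(e^{z/2})$, comparing coefficients in $q$ shows that $1,z,z^2$ are linearly independent over $\CK$. This gives uniqueness. The expansion $\Theta=z\exp(-2\sum_{k\geq2}G_kz^k/k!)$, with $k$ even, shows that all generators have the right weight, and that
\[
\partial_{G_2}\Theta(p^r,q)=-r^2z^2\Theta(p^r,q),\qquad\partial_{G_2}\A=-2z,\qquad\partial_{G_2}\wp=\partial_{G_2}\wp'=0 .
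\]
As $\Theta(p^r,q)$ has index $r^2/2$, equation \eqref{formal} is the chain rule, compare \cite[Lem.~2.15]{Ob2}.
\end{proof}

\subsection{Gromov-Witten theory}\label{subsec:GW}
For an elliptic fibration $X\to B$ with a section, of any dimension, consider the series of homology classes on $\Mbar_{g,n}(B,\beta)$
\[
\CC_{g,\beta}(\gamma_1,\dots,\gamma_n)=\sum_{\pi_*\widetilde\beta=\beta}q^{W\cdot\widetilde\beta}\,\pi_*\Big([\Mbar_{g,n}(X,\widetilde\beta)]^\vir\prod_i\mathrm{ev}_i^*\gamma_i\Big).
\]
Oberdieck and Pixton \cite{OP1,OP2} conjecture that it is quasi-modular and that
\begin{equation}\label{OP}
\begin{aligned}
\frac d{dG_2}\CC_{g,\beta}(\gamma)={}&\xi_*\Delta_B^!\,\CC_{g-1,\beta}(\gamma,1,1)+\sum\xi_*\Delta_B^!\big(\CC_{g_1,\beta_1}(\gamma_{I_1},1)\boxtimes\CC_{g_2,\beta_2}(\gamma_{I_2},1)\big)\\
&-2\sum_i\psi_i\,\CC_{g,\beta}(\gamma_1,\dots,\Lambda\gamma_i,\dots,\gamma_n).
\end{aligned}
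\end{equation}
Here $\xi$ denotes the gluing maps, and the first sum runs over ordered splittings of the genus, the class and the markings. We say that the conjecture holds \emph{numerically} if the integrals of $\CC_{g,\beta}(\gamma)$ against tautological classes pulled back from $\Mbar_{g,n}$ lie in $\QMod$ and satisfy the integrated equation \eqref{OP}. The divisor equation for $W$ then forces their weight to be $2g-2+\sum_i(1+\wt(\gamma_i))$, see \cite[Sec.~3]{OP2}.

\begin{prop}\label{prop:OP}
If the Oberdieck-Pixton conjecture holds numerically for the threefold $X$, then $X$ satisfies the Gromov-Witten anomaly equation.
\end{prop}
\begin{proof}
\textbf{Step 1.} The cotangent classes on $\Mbar_{g,n}(X,\widetilde\beta)$ differ from those on $\Mbar_{g,n}(B,\beta)$ by divisors of rational tails in fiber classes. By Lemma~\ref{lemma:fiber} both give the same integrals.

\vspace{4pt}
\textbf{Step 2.} Call an integrand on $\Mbar_{g,n}(B,\beta)$ \emph{good} if its integrals against all $\CC_{g,\beta}(\gamma)$ have the above weight and satisfy \eqref{OP}. We show that monomials in the $\psi_i$ are good, using two compatibilities.

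First, a separating boundary divisor with a good integrand on each side is good. Indeed, the restriction of \eqref{OP} to the divisor is the sum of the equations for the two sides. The only non-transverse term is the self-intersection, which gives $-2(\psi+\psi')$ with $\Delta_B$ inserted at the node. It matches the last term of \eqref{OP} at the two branches, because $(\Lambda\otimes1)\Delta_X=(1\otimes\Lambda)\Delta_X=\Delta_B$.

Second, \eqref{OP} is compatible with the divisor equation for $L\in H^2(B)$. We have $\Lambda L=0$. For each insertion $\tau_0(\gamma_i)$, the contracted three-pointed components contribute an extra $2\tau_0(\Lambda(L\gamma_i))$. This cancels the extra $-2\tau_0(L\Lambda\gamma_i)$ coming from the last term.

Now suppose $2g-2+n>0$. By \cite{KM}, a monomial in the $\psi_i$ with exponents at most $a$ is a sum of monomials pulled back from $\Mbar_{g,n}$, with two-pointed rational tails attached which carry $\psi_1^b$ for $b<a$. So it is good if those tails are. In that case $\psi_1^a$ is good for $(g,n)=(0,3)$, and hence for $(g,n)=(0,2)$ by the divisor equation with $L$ ample. Induction on $a$ proves the claim for $2g-2+n>0$. The remaining cases have $\beta\neq0$, and follow from the divisor equation by induction on the total exponent.

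\vspace{4pt}
\textbf{Step 3.} Division by $\langle1\rangle_0^\GW$ removes exactly the unmarked connected components of degree $0$ over $B$. Thus $Z_\beta^\GW(T)$ is a finite sum of products of the series in Step~2, and has the stated weight. The Leibniz rule gives \eqref{GWHAE}, except that the right side of \eqref{GWHAE} has additional terms in which both new markings lie on otherwise unmarked components of degree $0$ over $B$.

If the two markings lie on one component, then one of them carries a class in $H^{\leq2}(B)$, and forgetting it gives zero. If they lie on two components, then by the divisor equation both are contracted and of genus $1$. Their contribution is a multiple of $\int_B(\pi_*c_2)^2=144\int_B\ell^2=0$.
\end{proof}

\section{The descendent correspondence}\label{sec:correspondence}
\subsection{Vertex operators}\label{subsec:vertex}
For $k\geq2$ define the even elements $\tch_k\in H\otimes\BD$ and $\sd_k\in H\otimes\mathrm{Der}(\BD)$ by
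\[
\int_X\gamma\,\tch_k=\tch_k(\gamma),\qquad\qquad\sd_k\big(\tch_l(\gamma)\big)=\delta_{kl}\,\gamma .
\]
Applying $\sd_k$ to $\tch_k$ gives the diagonal $\Delta_X$. With a variable $t$ we form the field
\[
\phi=\phi_++t\phi_-,\qquad\phi_+(w)=\sum_{k\geq2}\sd_k\frac{w^{k-1}}{(k-1)!},\qquad\phi_-(w)=\sum_{k\geq2}(k-2)!\,\tch_k\,w^{1-k}.
\]
A prime denotes $\partial_w$, and $\Res$ is the coefficient of $w^{-1}$. Fields are multiplied by the cup product, and normal ordering moves the $\sd_k$ to the right. Set
\[
V(w)=\no{e^{x\phi'(w)}}=e^{tx\phi_-'(w)}\,e^{x\phi_+'(w)} .
\]
For $D\in\BD$ the expression $V(w)D$ is a Laurent series in $w^{-1}$. The coefficients of the negative powers of $w$ are divisible by $tx$.

Let $(a)_j=\Gamma(a+j)/\Gamma(a)$. On Laurent series in $w^{-1}$ define the linear map
\[
I[w^{-j}]=\frac{(zx)^j}{(tx)_j},\qquad j\in\BZ,
\]
with values in Laurent series in $x$. Checking on monomials gives
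\begin{align}
I\big[g'+x(z-t/w)g\big]&=0,\label{parts}\\
\big(tx\,I[g]\big)\big|_{t=0}&=zx\Res\big(e^{zxw}g|_{t=0}\big).\label{limit}
\end{align}
In \eqref{limit} the coefficients of $g$ are assumed polynomial in $t$. The coefficients of $t\,I[g]$ are then polynomial in $t$ as well. Those of $I[V]$ are already polynomial, by the divisibility noted above. We can therefore define operators on $\BD[z^{\pm1}]$ by
\begin{equation}\label{tau hat}
\sum_{k\in\BZ}\widehat\tau_k(\gamma)\,x^{k+2}=-\frac1{z^2}\int_X\gamma\cdot I[V]\big|_{t=c_1},
\end{equation}
and for $k_i\geq0$ we put
\[
\Phi\big(\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n)\big)=\widehat\tau_{k_1}(\gamma_1)\cdots\widehat\tau_{k_n}(\gamma_n)\,1 .
\]
Proposition~\ref{prop:Phi} will show that this does not depend on the order of the factors. The first values are
\begin{equation}\label{first values}
\begin{gathered}
\Phi(\tau_0(\gamma))=\tch_2(\gamma),\qquad\Phi(\tau_1(\gamma))=z\,\tch_3(\gamma)-\tch_2(c_1\gamma),\\
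\Phi(\tau_0(\gamma)\tau_0(\gamma'))=\tch_2(\gamma)\tch_2(\gamma').
\end{gathered}
\end{equation}

Give $z$, $\tau_k(\gamma)$ and $\tch_k(\gamma)$ the \emph{weights} $-1$, $1+\wt(\gamma)$ and $k-1+\wt(\gamma)$. Give $\tch_k(\gamma)$ the \emph{size} $k$.

\begin{lemma}\label{lemma:triangular}
For $k\geq0$ the operator $\widehat\tau_k(\gamma)$ is homogeneous of weight $1+\wt(\gamma)$. It is multiplication by $z^k\tch_{k+2}(\gamma)$ plus terms which raise the size by less than $k+2$.
\end{lemma}
\begin{proof}
Grade $H$ by $1+\wt$ as in Lemma~\ref{lemma:ring}. Then $\int_X$, $\tch_k$, $\sd_k$, $c_1$ have weights $-2$, $k$, $2-k$, $0$. If $w$ has weight $1$ and $x$ has weight $0$, then $V$ and $I$ have weight $0$. This gives the first claim.

A term in the coefficient of $w^{-j}$ in $V$ with $r$ factors $\sd$ raises the size by at most $j-2r$. If $j>0$ it is divisible by $x^r\cdot tx$, so it contributes to $x^{k+2}$ only if $j+r\leq k+2$. The size can thus rise by $k+2$ only if $r=0$, $j=k+2$ and the term is linear in $tx$. This term is $-tx\,(k+1)!\,\tch_{k+2}w^{-k-2}$, and it gives the stated leading term.
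\end{proof}

\subsection{Local transformations}
Let $\mathsf O=\BC((z))[c_1,c_2]$ with formal variables $c_1,c_2$, and put $c_3=c_1c_2$. Consider two families of descendent symbols $\mathsf a_k(\gamma)$ and $\mathsf b_l(\gamma)$. A \emph{local transformation} is given by polynomials $K_{k_1,\dots,k_r}\in\mathsf O[\mathsf b_l]$, its kernels, through the rule
\begin{equation}\label{local}
\mathsf a_{k_1}(\gamma_1)\cdots\mathsf a_{k_n}(\gamma_n)\longmapsto\sum_{P}\prod_{J\in P}\int K_{(k_j)_{j\in J}}\prod_{j\in J}\gamma_j .
\end{equation}
The sum runs over set partitions of $\{1,\dots,n\}$, and $\mathsf b_l$ is read as an $H$-valued element, as $\tch_l$ was above. The rule makes sense over any supercommutative Frobenius algebra with elements $c_1,c_2$ whose product is the Euler class.

A connected graph of products and diagonals with $h$ loops equals a single product multiplied by $c_3^h$. Hence composites of local transformations are local. By Wick's theorem $\Phi$ is local for the same reason.

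We test local transformations on the localized equivariant cohomology of $\BC^3$ with weights $(s,-s,t)$:
\[
H_0=\BC(s,t),\qquad(c_1,c_2,c_3)=(t,-s^2,-s^2t),\qquad\textstyle\int1=1/c_3 .
\]
The ring $\mathsf O$ embeds into $H_0((z))$. By induction on $n$ in \eqref{local}, \emph{the kernels are determined by the action over $H_0$}.

Let $\langle-\rangle'$ denote the disconnected Gromov-Witten invariants without contracted connected components. Contracted components contribute integrals of $\psi$-classes against $e(\mathbb E^\vee\otimes T_X)$, where $\mathbb E$ is the Hodge bundle. Thus $\langle T\rangle^\bullet=\langle\sN T\rangle'$ after summing over the genus, for an invertible local transformation $\sN$.

Pandharipande and Pixton \cite[Thm.~7]{PP1} construct a universal transformation of the form \eqref{local} from stable pairs to Gromov-Witten descendents, with kernels polynomial in $c_1,c_2,c_3$. Let $\sK$ be its reduction modulo $c_3-c_1c_2$, written in the generators
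\[
\sum_k\tch_k\,x^k=\CS(x\sqrt{-c_2})^{-1}\sum_k\ch_k\,x^k,\qquad\CS(x)=\frac{e^{x/2}-e^{-x/2}}x .
\]
On $X$ these are the earlier classes $\tch_k$, since $c_2^2=0$. The \emph{GW/PT correspondence} \cite[Conj.~2]{PP1} for $X$ states that for each $\widetilde\beta$ the left side of
\[
\sum_mi^{2m}p^m\int_{[P_{m+d_\beta/2,\widetilde\beta}(X)]^\vir}D=(iz)^{d_\beta}\sum_g(-z^2)^{g-1}\langle\sK D\rangle'_{g,\widetilde\beta}
\]
is a rational function of $p^{1/2}$, and that the equality holds for $p^{1/2}=e^{z/2}$.

\begin{prop}\label{prop:Phi}
The map $\Phi:\BD_\GW[z^{\pm1}]\to\BD[z^{\pm1}]$ is a well-defined isomorphism which preserves the weight, and $\sK\circ\Phi=\sN$. In particular, if the GW/PT correspondence holds for $X$, then $Z_\beta(\BD)\subset\CK$ and
\[
Z_\beta(\Phi T)=Z_\beta^\GW(T).
\]
\end{prop}

Over $H_0$ the operator $V$ needs a correction. With $a=tx$ and $\sigma=\CS(a\sqrt{-c_2}\,\partial_w)$ let
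\[
V^\eq(w)=\exp\big(-a(\sigma-1)\log w\big)\,\no{\exp\big(x\,\sigma\phi'(w)\big)} .
\]
Using $V^\eq$ in \eqref{tau hat} defines a local transformation $\Phi^\eq$. The size estimate of Lemma~\ref{lemma:triangular} holds for it with the same proof. The difference $V^\eq-V$ is divisible by $t^2c_2$, and its terms with negative powers of $w$ are divisible by $t^3c_2$. Since $c_1^2c_2=0$ on a threefold, $\Phi^\eq$ acts on $X$ as $\Phi$.

\subsection{A Fock space computation}
We recall the notation of \cite{OkP1}. The charge $0$ infinite wedge space has an orthonormal basis $v_\lambda$ indexed by partitions, with particles at $\xi_i=\lambda_i-i+\frac12$. Let $\varsigma(b)=b\,\CS(b)$ and
\[
\sE_r(b)=\sum_{k\in\BZ+\frac12}e^{b(k-r/2)}E_{k-r,k}+\frac{\delta_{r,0}}{\varsigma(b)},\qquad
\CA(a,b)=\CS(b)^a\sum_{k\in\BZ}\frac{\varsigma(b)^k}{(a+1)_k}\sE_k(b).
\]
The operators $\alpha_r=\sE_r(0)$, $r \neq 0$, satisfy $[\alpha_1,\sE_r(b)]=\varsigma(b)\sE_{r+1}(b)$. The eigenvalue of $\sE_0(b)$ on $v_\lambda$ is
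\[
e(\lambda,b)=\sum_ie^{b\xi_i}=\frac1b+\sum_{k\geq1}\mathbf p_k(\lambda)\frac{b^k}{k!}.
\]
The functions $\mathbf p_k$ on the set of non-empty partitions are algebraically independent. We identify the stable pairs descendent algebra of $H_0$ with the polynomials in them by
\begin{equation}\label{ch and p}
\tch_k=-\frac{s^k\,\mathbf p_{k-1}}{(k-1)!}.
\end{equation}
A polynomial $f$ acts diagonally on the $v_\lambda$ and defines the covector
\[
\langle f|=v_\varnothing^*\,e^{\alpha_1}f=\sum_\lambda\frac{\dim\lambda}{|\lambda|!}f(\lambda)\,v_\lambda^* .
\]

\begin{lemma}\label{lemma:Fock}
For $a=tx$ and $b=zsx$ we have $\langle f|\,e^{-\alpha_1}\CA(a,b)\,e^{\alpha_1}=b^{-1}\big\langle I[V^\eq f]\big|$.
\end{lemma}
\begin{proof}
Regard $a$ and $b$ as independent, and evaluate both sides on $v_\lambda$. The covector $\langle f|e^{-\alpha_1}$ has finite support, since $\mathrm{ad}(\alpha_1)$ acts nilpotently on each $\mathbf p_k$. So both sides are Laurent series in $b$ whose coefficients are rational in $a$, and we may assume that $a$ is a positive integer. The commutation relation then gives
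\[
e^{-\alpha_1}\CA(a,b)e^{\alpha_1}=a!\,b^{-a}\,\sE_{-a}(b).
\]
The operator $\sE_{-a}(b)$ moves one particle from $\xi_i$ to $\xi_i+a$, with coefficient $e^{by}$ where $y=\xi_i+\frac a2$. The move adds $\varsigma(a\partial_y)y^k$ to $\mathbf p_k$. Put $w=sy$. Over $H_0$ the derivation $\sd_k$ is $-s^2t\,\partial/\partial\tch_k$. Hence by \eqref{ch and p} the move replaces $f$ with
\[
\exp\big(x\,\sigma\phi_+'(w)\big)f .
\]

Let $n$ be at least $a$ plus the length of $\lambda$, and put $l_i=\lambda_i+n-i$. The Frobenius formula
\[
\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{i<j\leq n}(l_i-l_j)}{\prod_{i \leq n} l_i!}
\]
is antisymmetric in the $l_i$, so it accounts for the fermionic sign. It shows that the move multiplies $\dim\lambda/|\lambda|!$ by the residue at $y=\xi_i+\frac a2$ of $a^{-1}R(y)$, where
\[
R(y)=\prod_{j=1}^n\frac{y+\frac a2-\xi_j}{y-\frac a2-\xi_j}\ \prod_{r=1}^a\Big(y+n-\frac{a+1}2+r\Big)^{-1}.
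\]
The poles of the second product are cancelled by zeros of the first. For $\lambda=\varnothing$ the product telescopes to $\prod_{r=1}^a(y-\frac{a+1}2+r)^{-1}$. Comparing with this case, the expansion at $y=\infty$ is
\[
\log R=\varsigma(a\partial_y)\,e(\lambda,-\partial_y)\log y=-a\,\CS(a\partial_y)\Big(\log y-\sum_{k\geq1}\mathbf p_k\,y^{-k-1}\Big).
\]
By \eqref{ch and p} the last sum is $\phi_-'(w)$. Therefore $R\cdot\exp(x\sigma\phi_+')f=y^{-a}V^\eq f$. Summing the residues, the left side of the lemma is the covector attached to
\[
\frac{(a-1)!}{b^a}\oint e^{by}y^{-a}\,V^\eq f\,\frac{dy}{2\pi i},
\]
where the contour is a large circle. This operation sends $w^{-j}$ to $b^{j-1}s^{-j}/(a)_j=b^{-1}I[w^{-j}]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Phi}}
Consider the cap $\BC^2\times\p^1$ relative to $\BC^2\times\infty$. Insert descendents of the fixed point $\pt$ over $0$, which has tangent weights $(s,-s,t)$, and impose a relative condition $\nu$. The transformation of \cite{PP1} is constructed so that the GW/PT correspondence holds for the cap \cite[Thm.~8]{PP1}. In this geometry it is the action of $\sK$ over $H_0$. We recall the two sides from \cite{OOP}, omitting the common factor $(-s)^{-|\nu|-l(\nu)}$, where $l(\nu)$ is the length. Let $|\nu\rangle=\mathfrak z(\nu)^{-1}\prod_i\alpha_{-\nu_i}v_\varnothing$, with $\mathfrak z(\nu)$ the order of the centralizer.

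On the Gromov-Witten side, Mumford's relation reduces the theory to that of $\p^1$ relative to $\infty$, with genus parameter $zs$. The class $\pt$ is $-s^2$ times the class of $0\in\p^1$. By \cite[Sec.~3]{OkP2}, the series $\langle\prod_i\tau_{k_i}(\pt)\,|\,\nu\rangle^\bullet$ is the coefficient of $\prod_ix_i^{k_i+1}$ in
\[
v_\varnothing^*\prod_i\Big(-\frac sz\,\CA(tx_i,zsx_i)\Big)e^{\alpha_1}|\nu\rangle .
\]
By Lemma~\ref{lemma:Fock} and \eqref{tau hat}, the series of $T$ is therefore $\langle\Phi^\eq T\,|\,\nu\rangle$.

On the stable pairs side, only the minimal Euler characteristic contributes for the anti-diagonal action. Its moduli space is the Hilbert scheme of $|\nu|$ points of $\BC^2$. At the fixed point $\lambda$ we have $\ch(\mathbb F-\mathcal O)|_\pt=-\varsigma(s)\,e(\lambda,s)$, which is \eqref{ch and p}. The fixed points correspond to Schur functions and the Nakajima basis to power sums. Localization thus gives $\langle D\,|\,\nu\rangle$ as the series of $D$.\footnote{Changing the sign convention for the weights transposes all partitions, that is, it replaces $\tch_k$ by $(-1)^k\tch_k$. Our choice is the one which agrees with the leading term $\ch_{k+2}\mapsto z^{-k}\tau_k$ of \cite[Thm.~2]{PP1}, by Lemma~\ref{lemma:triangular}.}

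The map $D\mapsto(\langle D|\nu\rangle)_\nu$ is injective. Since Gromov-Witten invariants are symmetric in the insertions, $\Phi^\eq$ is symmetric over $H_0$. Hence its kernels are symmetric, and $\Phi$ is well-defined on $X$. By Lemma~\ref{lemma:triangular}, $\Phi$ preserves the weight, and $\Phi$ and $\Phi^\eq$ are bijective.

It follows that the Gromov-Witten series of the cap also determine the insertion, both for $\langle-\rangle^\bullet$ and for $\langle-\rangle'$. The insertions $\sK\Phi^\eq T$ and $\sN T$ have the same series $\langle-\rangle'$, namely $\langle\Phi^\eq T|\nu\rangle$. So $\sK\Phi^\eq=\sN$ over $H_0$. Both sides are local, so their kernels agree, and the identity holds on $X$. \qed

\section{Holomorphic anomaly equation}\label{sec:HAE}
\subsection{A closed form for the anomaly operator}
Let $e_B=c_2(B)$, and define
\begin{align*}
\sP&=\frac1t\Res\Big(z\phi-\frac12\no{(\phi')^2}\Big)=z\,\tch_2+\sum_{k\geq3}\tch_{k-1}\,\sd_k,\\
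\sQ&=\frac1t\int_X\Res\ \no{(\phi')^2\Lambda\phi-\Big(z-\frac tw\Big)\phi\Lambda\phi} .
\end{align*}
We write $\sP(\alpha)=\int_X\alpha\sP$. The terms of $\sQ$ which involve only $\phi_+$ have no residue, so $\sQ$ is polynomial in $t$.

\begin{prop}\label{prop:closed form}
After setting $t=c_1$ under the integral we have
\[
\sL=\sQ-\sP(\Delta_{B,1})\sP(\Delta_{B,2})+\int_Xe_B\,\sd_2 .
\]
\end{prop}
\begin{proof}
Expand $-\sP(\Delta_{B,1})\sP(\Delta_{B,2})$ in $z$. The quadratic term is the last term of $\sL$, and the linear term is $-2z$ times the first half of $\sH_\A$. Since $\Delta_{B,1}\cup\Delta_{B,2}=e_B$, the constant term is the first line of \eqref{HG} without the summands $-\tch_0(\gamma_ie_B)D_i$. These are supplied by $\int_Xe_B\sd_2$.

The quadratic part of $\sQ$ is the derivation
\[
\tch_k(\gamma)\longmapsto-2z\,\tch_{k+1}(\Lambda\gamma)+\frac2{k-1}\,\tch_k(c_1\Lambda\gamma).
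\]
Its first term gives the second half of $\sH_\A$. Its second term is the sum of the summands with $m_1=0$ or $m_2=0$ in the second line of \eqref{HG}. Indeed, $m_1=0$ forces $\wt^L=1$, and then $\wt(\gamma)=1$ and $\wt^R=-1$.

It remains to treat the cubic part. Write $\int_X\Res(\phi')^2\Lambda\phi=\frac16\mathsf B(\phi,\phi,\phi)$ with $\mathsf B$ symmetric and trilinear. On monomials $\gamma_iw^{n_i}$ the form $\mathsf B$ vanishes unless $n_1+n_2+n_3=1$, and then it equals
\[
2\sum_{\mathrm{cyclic}}n_1n_2\int_X\gamma_1\gamma_2\Lambda\gamma_3 .
\]
By Lemma~\ref{lemma:ring}(a), both this expression and $\CE(\gamma_1,\gamma_2,\gamma_3)=\int_{X^3}\CE\cdot\gamma_1\boxtimes\gamma_2\boxtimes\gamma_3$ vanish unless the weights are a permutation of $(1,1,-1)$ or $(1,0,0)$. In these two cases the definition of $\CE$ gives respectively
\begin{equation}\label{B}
\mathsf B=-2n_3(n_3-1)\,\CE(\gamma_1,\gamma_2,\gamma_3),\qquad\qquad\mathsf B=2n_2n_3\,\CE(\gamma_1,\gamma_2,\gamma_3).
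\end{equation}
So $\mathsf B$ is $2\epsilon\,\CE$, with $\epsilon=-1$ and $\epsilon=1$ in the two cases, times a factor $1$, $n$ or $n(n-1)$ for each argument of weight $1$, $0$ or $-1$.

For the mode $\sd_kw^{k-1}/(k-1)!$ acting on $\tch_k(\gamma)$, this factor turns the coefficient into $1/(k-2+\wt(\gamma))!$. For the mode $(m-2)!\,\tch_mw^{1-m}$ creating $\tch_m(\delta)$, the argument has weight $-\wt(\delta)$, and the coefficient becomes $(-1)^{1+\wt(\delta)}(m-1+\wt(\delta))!$. If $\omega,\omega'$ are any two of the three weights, then
\[
\epsilon\,(-1)^{\omega+\omega'}=-(-1)^{(1+\omega)(1+\omega')}.
\]
The cubic part of $\sQ$ is $\frac12\mathsf B(\phi_-,\phi_+,\phi_+)+\frac t2\mathsf B(\phi_-,\phi_-,\phi_+)$. By the above, its first summand is the third line of \eqref{HG}. As $K_X=-c_1$, its second summand is the part of the second line with $m_1,m_2\geq2$. The terms with $m_1=1$ or $m_2=1$ vanish.
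\end{proof}

\subsection{The commutator}
\begin{prop}\label{prop:commutator}
For all $k\geq0$ we have $[\sL,\widehat\tau_k(\gamma)]=-2\,\widehat\tau_{k+1}(\Lambda\gamma)$.
\end{prop}
\begin{proof}
Put
\[
\sV(\gamma)=\int_X\gamma\,I[V],\qquad\sU(\gamma)=\int_X\gamma\,I\Big[\frac{tx}wV\Big],\qquad M=z-\frac tw+\phi'' .
\]
We must show that $[\sL,\sV(\gamma)]=-2x^{-1}\sV(\Lambda\gamma)$ for $t=c_1$. Equation \eqref{parts} gives the integration by parts formula
\begin{equation}\label{parts2}
I\big[\no{xMVg}\big]=-I\big[\no{Vg'}\big]
\end{equation}
for any polynomial $g$ in the field.

By Wick's theorem the commutator is a sum of connected diagrams. Since $c_1\in H_-$, a factor $c_1$ can be moved across $\Lambda$, $\Delta_X$ and $\Delta_B$, and hence to any place in such a diagram. We may therefore compute with a scalar $t$ and replace $t^n\gamma$ by $c_1^n\gamma$ at the end. A loop in a diagram gives a factor $c_3$, or a factor $e_B$ if it passes through $\Lambda$ or $\Delta_B$. We have $c_1c_3=0$ on $X$ and $c_1e_B=0$ on $B$. So in a diagram which has a loop and is polynomial in $t$, we may set $t=0$. We write $\equiv$ for equality up to the terms discarded in this way.

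\vspace{4pt}
\textbf{Step 1. (Contractions)} Let $O$ be $\sQ$ or $\sP(\alpha)$, and call its integration variable $u$. The contractions of $\phi(u)$ with $\phi'(w)$ in $OV$ and in $VO$ are
\begin{alignat*}{2}
[\phi_+(u),t\phi_-'(w)]&=t\Delta_X\Big(\frac1{u-w}+\frac1w\Big),&\qquad&|u|<|w|,\\
[\phi_+'(w),t\phi_-(u)]&=t\Delta_X\,\frac1{u-w},&&|u|>|w|.
\end{alignat*}
Let $E$ be the variational derivative of $tO$, so that $\delta(tO)=\int_X\Res(\delta\phi\cdot E)$. The two expansions of $1/(u-w)$ differ by a delta function. Hence the single contractions contribute
\begin{equation}\label{single}
x\,\no{V(w)\Big(\frac{\Res E}w-E(w)\Big)}
\end{equation}
to $[O,V(w)]$.

We claim that multiple contractions contribute $\equiv0$ to $[O,\sV(\gamma)]$. They contain a loop. A term with $r$ contractions has the form $t^{r-1}I[g]$ with $g$ polynomial in $t$. For $r=3$ it is divisible by $t$. For $r=2$ we use \eqref{limit}. At $t=0$ all uncontracted fields are modes of $\phi_+$, and the term $t/u$ in $\sQ$ disappears. In $OV$ the integrand then has no negative powers of $u$, so its residue in $u$ vanishes. In $VO$ it has no negative powers of $w$, so the residue in \eqref{limit} vanishes. This proves the claim.

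\vspace{4pt}
\textbf{Step 2. (The operator $\sQ$)} Here
\[
E=\Lambda\big((\phi')^2\big)-2(\phi'\Lambda\phi)'-2\Big(z-\frac tw\Big)\Lambda\phi
=\Lambda\big((\phi')^2\big)-2\phi'\Lambda\phi'-2M\Lambda\phi .
\]
Since $\phi$ has no constant term, the first expression gives $\Res E=-2t\Lambda\sP$. The second expression, together with \eqref{parts2} and \eqref{second order}, gives
\[
-x\,I[\no{VE}]=-I\Big[\no{V\Big(x\Lambda\big((\phi')^2\big)-2x\phi'\Lambda\phi'+2\Lambda\phi'\Big)}\Big]=-\frac2x\,I[\Lambda V].
\]
As $\Lambda$ is self-adjoint, \eqref{single} yields
\begin{equation}\label{Q}
[\sQ,\sV(\gamma)]\equiv-\frac2x\,\sV(\Lambda\gamma)-2\,\no{\sU(\gamma\Delta_{B,1})\sP(\Delta_{B,2})} .
\end{equation}

\vspace{4pt}
\textbf{Step 3. (The operator $\sP$)} For $\sP(\alpha)$ we have $E=\alpha(z+\phi'')=\alpha(M+t/w)$ and $\Res E=0$. So \eqref{parts2} with $g=1$ gives $[\sP(\alpha),\sV(\gamma)]\equiv-\sU(\alpha\gamma)$. Hence
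\[
-\big[\sP(\Delta_{B,1})\sP(\Delta_{B,2}),\sV(\gamma)\big]\equiv\sP(\Delta_{B,1})\sU(\gamma\Delta_{B,2})+\sU(\gamma\Delta_{B,1})\sP(\Delta_{B,2}).
\]
We bring the right side into normal order. A contraction closes a loop through $\Delta_B$, so it can be evaluated at $t=0$. By \eqref{limit},
\[
\sU(\gamma)|_{t=0}=zx\int_X\gamma\,e^{x\sd_2}.
\]
The only contraction is thus between this operator and the terms $\tch_2(z+\sd_3)$ of the $\sP$ on its right. We obtain
\begin{equation}\label{P}
-\big[\sP(\Delta_{B,1})\sP(\Delta_{B,2}),\sV(\gamma)\big]\equiv2\,\no{\sU(\gamma\Delta_{B,1})\sP(\Delta_{B,2})}+zx^2\int_X\gamma\,e_B(z+\sd_3)e^{x\sd_2}.
\end{equation}

\vspace{4pt}
\textbf{Step 4. (The linear term)} We have $\phi_-'=-\tch_2w^{-2}+\dots$ and $\phi_+'=\sd_2+\sd_3w+\dots$. Because of the factor $e_B$ we may again set $t=0$, and \eqref{limit} gives
\begin{equation}\label{d}
\Big[\int_Xe_B\sd_2,\sV(\gamma)\Big]=-\int_X\gamma\,e_B\,I\Big[\frac{tx}{w^2}V\Big]\equiv-zx^2\int_X\gamma\,e_B(z+\sd_3)e^{x\sd_2}.
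\end{equation}
The sum of \eqref{Q}, \eqref{P} and \eqref{d} is $-2x^{-1}\sV(\Lambda\gamma)$. We conclude by Proposition~\ref{prop:closed form}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:operator} and~\ref{thm:equivalence}}
\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Let $T=\prod_i\tau_{k_i}(\gamma_i)$. Moving $\sL$ to the right with Proposition~\ref{prop:commutator} gives
\[
\sL\,\Phi T=-2\sum_i\Phi\big(\tau_{k_i+1}(\Lambda\gamma_i)T_i\big)+\widehat\tau_{k_1}(\gamma_1)\cdots\widehat\tau_{k_n}(\gamma_n)\,\sL(1).
\]
By \eqref{first values} we have $\sL(1)=-z^2\Phi(\tau_0(\Delta_{B,1})\tau_0(\Delta_{B,2}))$. So the right side is $\Phi\,\sH_\GW T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
By Proposition~\ref{prop:Phi}, $Z_\beta\circ\Phi=Z_\beta^\GW$ and $\Phi$ is a weight-preserving isomorphism. Hence the weight statements in (i) and (ii) are equivalent. The operator $\partial_{G_2}$ is $\BC[z^{\pm1}]$-linear. By Theorem~\ref{thm:operator}, equation \eqref{GWHAE} for all $T$ is thus equivalent to
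\[
\partial_{G_2}Z_\beta(D)=Z_\beta(\sL D)\qquad\text{for all }D\in\BD .
\]

On the moduli spaces, $\tch_2(\alpha)$ vanishes for $\alpha\in H^{\leq1}(B)$ by degree. For $\alpha\in H^2(B)$ it is the scalar $\alpha\cdot\beta-\frac1{24}\int_X\alpha c_2=\alpha\cdot(\beta+\frac\ell2)$. So $\tch_2(\Delta_{B,1})\tch_2(\Delta_{B,2})$ is the scalar $(\beta+\frac\ell2)^2=2m_\beta$, and the equation reads
\[
\partial_{G_2}Z_\beta(D)=Z_\beta(\sH_{G_2}D)-2z\,Z_\beta(\sH_\A D)-2m_\beta z^2Z_\beta(D).
\]
All three series on the right lie in $\CK$. By Definition~\ref{defn:formal}, the equation says exactly that $Z_\beta(D)$ is a formal quasi-Jacobi form of index $m_\beta$ which satisfies \eqref{HAE}. The last assertion of the theorem follows from Proposition~\ref{prop:OP} and Lemma~\ref{lemma:formal}.
\end{proof}

\section{Products}\label{sec:products}
\subsection{Known results}
Write $X=Y\times M$, with $(Y,M)=(E,S)$ in case (a) of Theorem~\ref{thm:products} and $(Y,M)=(R,C)$ in case (b). The fibration of $X$ is induced from $Y\to\Sigma$, where $\Sigma$ is a point or $\p^1$. We use the following results.
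\begin{enumerate}
\item[(1)] The GW/PT descendent correspondence holds for the product of a smooth projective toric surface and a curve of any genus, with odd classes allowed \cite[Sec.~6.7]{PP2}.
\item[(2)] The Oberdieck-Pixton conjecture holds for $E$ in $H^*(\Mbar_{g,n})$ \cite{OP1}. It holds numerically for $R\to\p^1$ \cite{OP2}, where we set the elliptic variables of the $E_8$ lattice to zero.
\item[(3)] The Gromov-Witten classes of a curve are tautological in $H^*(\Mbar_{g,n})$ \cite{Jan}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:products}}
In both cases $X$ is the product of a rational surface and a curve. Every rational surface is deformation equivalent to a toric one. By (1) and deformation invariance, the GW/PT correspondence holds for $X$. By Theorem~\ref{thm:equivalence} and Proposition~\ref{prop:OP}, it remains to prove the Oberdieck-Pixton conjecture numerically for $X$.

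For any elliptic fibration let $\Omega_{g,n}$ be the pushforward of $\sum_\beta Q^\beta\CC_{g,\beta}$ to $\Mbar_{g,n}$. Let the class $\mathsf J$ and the endomorphism $\mathsf S$ be dual to the one-point and two-point primary series of genus $0$ with $\beta\neq0$. The pushforward of \eqref{OP} is
\begin{equation}\label{pushforward}
\begin{aligned}
\frac d{dG_2}\Omega_{g,n}(\gamma)={}&\xi_*\Omega_{g-1,n+2}(\gamma,\Delta_B)+\sum\xi_*\big(\Omega(\gamma_{I_1},\Delta_{B,1})\boxtimes\Omega(\gamma_{I_2},\Delta_{B,2})\big)\\
&-2\sum_i\psi_i\,\Omega_{g,n}(\dots,\Lambda\gamma_i,\dots)\\
&+2\sum_i\Omega_{g,n}(\dots,[\Lambda,\mathsf S]\gamma_i,\dots)+2\rho_*\Omega_{g,n+1}(\gamma,\Lambda\mathsf J).
\end{aligned}
\end{equation}
The splittings and cotangent classes are now those of $\Mbar_{g,n}$, and $\rho$ forgets the last marking. The third line collects the splittings with an unstable side and the difference of the cotangent classes.

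The product formula \cite{Beh} gives $\Omega^X=\Omega^Y\cdot\Omega^M$, where $\Omega^M$ denotes the Gromov-Witten classes of $M$. In particular the small quantum cohomology of $X$ is the tensor product of those of $Y$ and $M$. The divisor equation then shows
\[
\mathsf S^X=\mathsf S^Y\otimes1+1\otimes\mathsf S^M,\qquad\mathsf J^X=\mathsf J^Y\otimes1+1\otimes\mathsf J^M .
\]
Since $\Lambda^X=\Lambda^Y\otimes1$ and $\Lambda^Y1=0$, we obtain
\[
[\Lambda^X,\mathsf S^X]=[\Lambda^Y,\mathsf S^Y]\otimes1,\qquad\Lambda^X\mathsf J^X=\Lambda^Y\mathsf J^Y\otimes1,\qquad\Delta_B=\Delta_\Sigma\otimes\Delta_M .
\]
By the projection formula and the splitting and unit axioms for $\Omega^M$, equation \eqref{pushforward} for $X$ is equation \eqref{pushforward} for $Y$ multiplied by $\Omega^M$.

In case (a), quasi-modularity and \eqref{pushforward} hold for $Y$ in cohomology by (2), so they hold for $X$. In case (b) they hold for $Y$ after pairing with any tautological class, and $\Omega^M$ is tautological by (3). So they hold numerically for $X$. \qed

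\end{document}
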